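\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\tL}{\widetilde L}

\title[Spectrum of sparse and heavy tailed Markov generators]{Almost sure limiting spectrum of sparse\\ and heavy tailed Markov generators}
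\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the non-Hermitian $n\times n$ matrix with zero row sums and i.i.d.\ off-diagonal weights, whose law may depend on $n$. Suppose that the total exit rate of a state, centered and rescaled, converges in law to a measure without atoms. We prove that the empirical eigenvalue distribution of $L$, with the same centering and scaling, has a deterministic limit. The only other hypothesis is a logarithmic condition on the limiting L\'evy measure, which is void if its jumps are positive. Under a very weak tail bound on the weights, the deviation probabilities decay faster than any power of $n$, so the convergence is almost sure. For Gaussian exit rates this proves two conjectures of Bordenave, Caputo and Chafa\"\i: their limit theorem holds almost surely, and on the oriented Erd\H{o}s--R\'enyi graph it holds as soon as $np(1-p)\to\infty$. The result also covers heavy tailed weights, diluted or not, with no density assumption.
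\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $X$ be an $n\times n$ matrix of independent copies of a complex random variable $\bx=\bx(n)$, and set
\[
L=X-D,\qquad D=\mathrm{diag}(D_{11},\dots,D_{nn}),\qquad D_{ii}=\sum_{j=1}^nX_{ij}.
\]
For $\bx\geq0$, the matrix $L$ generates the continuous time Markov chain that jumps from $i$ to $j$ at rate $X_{ij}$. We call the $D_{ii}$ the exit rates.

Suppose first that $\bx$ has mean $m$ and variance $\sigma^2$. Bordenave, Caputo and Chafa\"\i\ \cite[theorem 1.2]{BCC} proved that the eigenvalue distribution of $(L+nmI)/(\sigma\sqrt n)$ converges in probability to a Gaussian deformation of the circular law. Besides the hypotheses of the central limit theorem for $D_{11}$, they need three conditions: the growth $n\sigma^2\gg(\log n)^6$ with $\sigma$ bounded, a tightness condition forcing the second moment to be carried by values of order one, and a condition on the accumulation points of $\sqrt n\,m/\sigma$. In \cite[section 1.4]{BCC} they leave open, among other things:
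\begin{enumerate}[(1)]
\item the conjecture that the convergence is almost sure, which they indicate how to prove when $\bx$ has a bounded density;
\item the conjecture that $n\sigma^2\to\infty$ is enough;
\item the case of heavy tailed weights.
\end{enumerate}
This paper settles the three points with one theorem.

The closest later work that we know is by O'Rourke, Yin and Zhong \cite{OYZ}. They allow $X_{ij}$ and $X_{ji}$ to be correlated, for a fixed law of finite variance, and obtain convergence in probability. More is known about $X$ itself. The circular law holds almost surely for a fixed law of finite variance \cite{TV}. Its sparse version, with mean degree tending to infinity arbitrarily slowly, is due to Rudelson and Tikhomirov \cite{RT}, and Sah, Sahasrabudhe and Sawhney \cite{SSS1} gave a shorter proof which allows complex weights. Adjacency matrices of bounded mean degree are treated in \cite{SSS2,HH}. These sparse results hold in probability. For heavy tailed weights, $X$ and $D^{-1}X$ are studied under density assumptions in \cite{BCCheavy,BCCP}. For symmetric $X$, the spectrum of $L$ was found by Bryc, Dembo and Jiang \cite{BDJ} for Gaussian exit rates, and by Campbell and O'Rourke \cite{CO} for a class of purely non-Gaussian infinitely divisible ones.

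We now fix the notation. The empirical measures of the eigenvalues and of the singular values of a square matrix $A$ are $\mu_A$ and $\nu_A$. The singular values of any matrix are ordered as $s_1\geq s_2\geq\cdots$ and completed by zeros, and $\|A\|=s_1(A)$. We write $A_S$ for the rows of $A$ indexed by $S$, and $A_{S,T}$ for the submatrix with rows $S$ and columns $T$. Also $[n]=\{1,\dots,n\}$, $\one=(1,\dots,1)^\top$, $B_R=\{|z|\leq R\}$ and $\log_\pm=\max(\pm\log,0)$. Inequalities are meant for $n$ large enough.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-\beta})$ for every $\beta>0$. We write $\mu_n\weak\mu$ w.o.p.\ if $|\int f\,d\mu_n-\int f\,d\mu|\leq\veps$ w.o.p., for every bounded continuous $f$ and every $\veps>0$. By the Borel--Cantelli lemma, this implies almost sure weak convergence, however the matrices of different sizes are coupled.

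\subsection{Convergence results}

Our standing assumption is that, for some $a_n>0$ and $b_n\in\dC$,
\begin{equation}\label{eq:A}
(D_{11}-b_n)/a_n\quad\text{converges in law to a probability measure $\rho$ on $\dC$.}
\end{equation}
Then $\rho$ is infinitely divisible. Let $\Pi$ be its L\'evy measure, and put
\[
M=\frac{L+b_nI}{a_n},\qquad \by=\frac{\bx-b_n/n}{a_n}.
\]
We shall also use the condition
\begin{equation}\label{eq:C}
\int_{|x|>1}\log\big(1+\dist(x,\dR_+)\big)\,d\Pi(x)<\infty .
\end{equation}
It bears on $\rho$ only, and it holds for all Gaussian and stable laws. It is automatic if $\bx\geq0$ and $b_n=O(na_n)$, since $\Pi$ is then carried by a half-line $[-C,\infty)$.

\begin{theorem}[Singular values]\label{th:sv}
Assume \eqref{eq:A}. For each $z\in\dC$ there is a probability measure $\nu_z$, determined by $z$ and $\rho$, such that $\nu_{M-z}\weak\nu_z$ w.o.p. If \eqref{eq:C} holds, then
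\begin{equation}\label{eq:logint}
\sup_{R\geq1}\frac1{R^2}\int_{B_R}\Big(\int\log_-(t)\,d\nu_z(t)\Big)dz<\infty .
\end{equation}
\end{theorem}

The logarithm need not be integrable at infinity under $\nu_z$, so we remove the top of the distribution. For $x,\kappa\in(0,1)$ let
\[
s_z(x)=\inf\{t\geq0:\nu_z((t,\infty))\leq x\},\qquad U_\kappa(z)=\int_\kappa^1\log s_z(x)\,dx .
\]

\begin{theorem}[Eigenvalues]\label{th:main}
Assume \eqref{eq:A} and \eqref{eq:C}, and that $\rho$ has no atom. As $\kappa\to0$, the distributions $\frac1{2\pi}\Delta U_\kappa$ converge to a probability measure $\mu_\rho$ on $\dC$, and $\mu_M\weak\mu_\rho$ in probability. Moreover, for every bounded continuous $f$ and all $\veps,\beta>0$,
\begin{equation}\label{eq:rate}
\dP\Big(\Big|\int f\,d\mu_M-\int f\,d\mu_\rho\Big|>\veps\Big)\leq O(n^{-\beta})+n^2\,\dP\big(|\by|>\exp(n^{1/100})\big).
\end{equation}
In particular, the convergence is almost sure whenever the last term is summable in $n$.
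\end{theorem}

If $\int\log_+d\nu_0<\infty$, then dominated convergence and the bound $s_z\leq s_0+|z|$ give the usual formula $\mu_\rho=\frac1{2\pi}\Delta\int\log(t)\,d\nu_z(t)$.

\subsection{Gaussian and stable exit rates}

\begin{corollary}[Lindeberg condition]\label{cor:gauss}
Let $\bx$ have mean $m$ and variance $\sigma^2\in(0,\infty)$. Assume that the covariance matrix of $\bx/\sigma$, seen as a vector of $\dR^2$, converges to some $K_0$, and that for all $\veps>0$
\[
\sigma^{-2}\,\dE\big[|\bx-m|^2;\ |\bx-m|^2\geq\veps n\sigma^2\big]\to0 .
\]
Then the eigenvalue distribution of $(L+nmI)/(\sigma\sqrt n)$ converges w.o.p., hence almost surely, to the Brown measure of $c+g$. Here $c$ is circular, $g$ is normal with spectral measure $\cN(0,K_0)$, and $c,g$ are $\star$-free.
\end{corollary}

\begin{proof}
Assumption \eqref{eq:A} holds with $\rho=\cN(0,K_0)$ and $\Pi=0$. By Chebyshev's inequality, the last term of \eqref{eq:rate} is at most $n\exp(-2n^{1/100})$. Since $\mu_\rho$ depends only on $\rho$, it can be computed with Gaussian weights of a fixed law. For those it is the stated Brown measure, by \cite[theorems 1.2 and 1.3]{BCC}.
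\end{proof}

\begin{corollary}[Heavy tails]\label{cor:stable}
Let $\bw\geq0$ have a fixed law whose tail is regularly varying of index $-\alpha$, with $0<\alpha<2$. Let $\bx$ be the product of $\bw$ and an independent Bernoulli variable of parameter $p=p(n)$, where $np\to\infty$. Choose $a_n$ with $np\,\dP(\bw>a_n)\to1$, and $b_n=n\dE[\bx;\bx\leq a_n]$. Then $\mu_M$ converges w.o.p., hence almost surely, to a probability measure depending only on $\alpha$.
\end{corollary}

\begin{proof}
By the stable limit theorem, \eqref{eq:A} holds with an $\alpha$-stable law which depends only on $\alpha$ and has L\'evy measure $\alpha x^{-\alpha-1}dx$ on $\dR_+$. Since $a_n\to\infty$, we have $|\by|\leq\bw+1$. As $\dE\,\bw^{\alpha/2}<\infty$, the last term of \eqref{eq:rate} is $O(n^{-\beta})$ for all $\beta$.
\end{proof}

\subsection{Comments and remarks}

\subsubsection{Sparsity}
For Bernoulli weights, corollary \ref{cor:gauss} applies when $np(1-p)\to\infty$, and this is optimal. If $np$, or $n(1-p)$, stays bounded along a subsequence, then a positive fraction of the rows of $X$ are all $0$, or all $1$. Hence $L$ has an eigenvalue of multiplicity of order $n$, whereas the limit in corollary \ref{cor:gauss} has a density \cite[theorem 1.4]{BCC}.

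\subsubsection{What is not proved}
An infinitely divisible law with an atom is a shifted compound Poisson law. This is the regime of bounded mean degree, which we do not treat. We also do not know whether \eqref{eq:C} or the last term of \eqref{eq:rate} can be removed, nor whether the deviation probabilities are exponentially small.

\subsubsection{Sources of the method}
We use Girko's Hermitization, for which see \cite{BC}. The plan of showing first that near-kernel vectors are spread, and then using anticoncentration of a row, follows \cite{RV}. Spreading through graph expansion appears in \cite{RT,SSS1,SSS2}, and exposing rows one at a time is central in \cite{SSS1,SSS2}. A pigeonhole gap among the small singular values is also used in \cite{HH}. Two further ideas drive the proof. The first is to control the resolvent only outside a small exceptional set of coordinates which does not depend on $z$. This removes all moment assumptions. The second is to test a single row against the near-eigenvectors attached to many nearby values of $z$. This turns a constant failure probability into an arbitrary negative power of $n$.

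\bigskip

Section \ref{se:sv} proves theorem \ref{th:sv}. Section \ref{se:main} derives theorem \ref{th:main} from two resolvent estimates, which are proved in sections \ref{se:mod} and \ref{se:least}. The appendix contains four general lemmas, three on small ball probabilities and one on linear changes of coordinates.

\section{Convergence of singular values: Proof of theorem \ref{th:sv}}\label{se:sv}

\subsection{Centering}

The generator built from the weights $\by$ is $M-\frac{b_n}{na_n}\one\one^\top$. This matrix and $M$ both preserve the line $\dC\one$ and induce the same map on the quotient. Their spectra therefore differ by at most one eigenvalue. By interlacing, the distribution functions of the singular values of their shifts differ by at most $1/n$. \emph{From now on we may thus assume that $a_n=1$, $b_n=0$, $\bx=\by$ and $M=L$.}

We use the classical convergence criterion for i.i.d.\ arrays \cite[chapter 15]{K}. It states that $\bx\to0$ in probability and that, for every $r>0$ with $\Pi(|x|=r)=0$, every bounded continuous $g$ and all integers $a,b\geq0$ with $a+b\geq1$,
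\begin{equation}\label{eq:levy}
n\dE[g(\bx);|\bx|>r]\to\int_{|x|>r}g\,d\Pi,\qquad n\dE[\bx^a\bar\bx^b;|\bx|\leq r]\to c_{ab}(r).
\end{equation}
The numbers $c_{ab}(r)$ depend only on $\rho$ and $r$, and $c_{11}(r)$ is at least the variance $\sigma_0^2$ of the Gaussian part of $\rho$. Truncation levels will always be such continuity points $r$. By \eqref{eq:levy}, the Euclidean norm of a row of $L$ is tight.

Let $\bx'$ be an independent copy of $\bx$. If $\rho$ has no atom, then
\begin{equation}\label{eq:Lambda}
\lim_{s\to0}\liminf_{n\to\infty}\Lambda_n(s)=\infty,\qquad\text{where}\quad\Lambda_n(s)=n\dE\big[1\wedge s^{-2}|\bx-\bx'|^2\big].
\end{equation}
Indeed, $\rho$ is not a shifted compound Poisson law, so $\Pi(\dC)=\infty$ or $\sigma_0>0$. Restricting the expectation to $\{|\bx|>2s,|\bx'|\leq s\}$ gives $\liminf\Lambda_n(s)\geq\Pi(|x|>2s)$. Restricting it to $\{|\bx|,|\bx'|\leq r\}$ with $r\leq s/2$ gives $\liminf\Lambda_n(s)\geq2\sigma_0^2/s^2$. The absence of atoms is used only through \eqref{eq:Lambda}, and not before section \ref{se:main}.

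\subsection{Truncation and moments}

Let $L^r$ be the generator obtained by setting to $0$ the weights of modulus larger than $r$. For $w\in\dC$, let $L^r_w$ be $L^r$ with its off-diagonal entries multiplied by $w$. We claim that for $|w|=1$, the measure $\dE\nu_{L^r_w-z}$ converges to a limit $\nu_z^r$ which depends only on $z,r,\rho$, and in particular not on $w$. We use the moment method, as in \cite{Z}.

Expand $\frac1n\dE\,\mathrm{Tr}\,((L^r_w-z)(L^r_w-z)^*)^k$ as a sum over closed walks of $2k$ steps. A step at the index $i$ is of one of three kinds. It moves along an oriented edge, forward for $L_w^r$ and backward for its adjoint; or it stays at $i$ and picks a weight $-X_{ij}$, $j\neq i$; or it stays at $i$ and picks $-z$. Factors coming from the adjoint are conjugated. Each step creates at most one new index, so the terms fall into at most $3^{2k}(2k+1)^{2k+1}$ patterns.

A pattern with $v$ distinct indices and $e$ distinct oriented edges is a connected graph, so $v\leq e+1$. Up to a sign and powers of $z,\bar z,w,\bar w$, its contribution is $n^{v-1-e}(\prod c_{ab}(r)+o(1))$, with one factor for each edge. Only trees survive in the limit. A closed walk crosses each edge of a tree equally often in the two directions, so the powers of $w$ and $\bar w$ cancel. Since $|c_{ab}(r)|\leq C^{a+b}$, the limiting moment is at most $(Ck)^{2k}$. Carleman's criterion, applied to the symmetrized measures, proves the claim.

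The expected fraction of rows in which $L$ and $L^r$ differ is at most $n\dP(|\bx|>r)$, which tends to $\Pi(|x|>r)$. By interlacing, this bounds the Kolmogorov distance between $\dE\nu_{L-z}$ and $\dE\nu_{L^r-z}$. Hence $\nu_z^r$ is Cauchy for the L\'evy metric as $r\to\infty$, and its limit $\nu_z$ is also the limit of $\dE\nu_{L-z}$. Finally, changing one row of $X$ changes the distribution function of $\nu_{L-z}$ by at most $1/n$. The bounded differences inequality gives $\nu_{L-z}\weak\nu_z$ w.o.p.

\subsection{Integrability of the logarithm at zero}

Let $\ell_i$ be the norm of the $i$-th row of $L^r$, and let $|z|\leq R$, $R\geq1$, $|w|=1$. Divide the $i$-th row of $L^r_w-z$ by $R+\ell_i$. This decreases the singular values, and the sum of their squares becomes at most $n$. Therefore
\[
\sum_i\log_-s_i(L^r_w-z)\leq n+\sum_i\log(R+\ell_i)-\log|\det(L^r_w-z)| .
\]
The determinant is a polynomial in $w$. By Jensen's formula, the mean of its log-modulus over $|w|=1$ is at least the value at $w=0$, namely $\sum_i\log|L^r_{ii}-z|$. The mean of $\log|a-z|$ over $z\in B_R$ is at least $\log(R+|a|)-2$. Since $\ell_1\geq|L^r_{11}|$, the mean over $(w,z)$ of $\dE\int\log_-d\nu_{L^r_w-z}$ is at most
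\begin{equation}\label{eq:ratio}
3+\dE\log\frac{1+\ell_1}{1+|L^r_{11}|}.
\end{equation}

Fix $r_0\geq1$ and take $r>r_0$. Among the off-diagonal entries of the first row, let $Y$ be the sum and $Q$ the Euclidean norm of those of modulus at most $r_0$, and let $(x_j)$ be the others. With $d_j=\dist(x_j,\dR_+)$, we have
\[
\sum|x_j|\leq\Big|\sum x_j\Big|+2\sum d_j\leq|L^r_{11}|+|Y|+2\sum d_j .
\]
The logarithm in \eqref{eq:ratio} is thus at most $\log(2+Q+|Y|)+\sum\log(1+d_j)$. By \eqref{eq:levy} and \eqref{eq:C}, the upper limit of \eqref{eq:ratio} as $n\to\infty$ is bounded uniformly in $r$. Now $\log_-$ is nonnegative and lower semicontinuous, and $\nu_z^r$ does not depend on $w$. Fatou's lemma, first in $n$ and then in $r$, gives \eqref{eq:logint}. \qed

\section{Convergence of eigenvalues: Proof of theorem \ref{th:main}}\label{se:main}

\subsection{Strategy of proof}

From here on $\rho$ has no atom. Set
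\[
G(z)=(L-z)^{-1},\qquad N=n^{1/100},\qquad\cG=\Big\{\max_{i,j}|X_{ij}|\leq e^N\Big\}.
\]
Call $z$ \emph{regular} if $L-z$ is almost surely invertible for every $n$. By Fubini's theorem, almost every $z$ is regular. The proof rests on two estimates.

\begin{proposition}[Compressed resolvent]\label{prop:mod}
Let $\gamma\in(0,1)$ and $R\geq1$. There are an event $\Omega$ of overwhelming probability and a random orthogonal projection $P$ of corank $\lfloor\gamma n\rfloor$, neither depending on $z$, with the following property. For every $\veps>0$ there is a constant $C$ such that, for all large $n$, all regular $z\in B_R$ and all $1\leq h\leq n$,
\[
\dP\Big(\Omega\cap\Big\{s_{8h-7}(PG(z)P)>\exp\big(C\log^2(2n/h)\big)\Big\}\Big)\leq\veps^h .
\]
\end{proposition}

This suffices for convergence in probability. The bound is overwhelming only for $h\gg\log n$, and the next estimate takes care of the remaining singular values.

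\begin{proposition}[Smallest singular value]\label{prop:least}
Let $R\geq1$. With overwhelming probability, either $\cG$ fails or the set $\{z\in B_R:s_n(L-z)<e^{-2n/N}\}$ has area at most $1/n$.
\end{proposition}

\subsection{Large singular values}

We never bound the large singular values, nor the part of $L$ removed by $P$. The next deterministic lemma shows that together they account for few eigenvalues.

\begin{lemma}\label{le:schur}
Let $P$ be an orthogonal projection of corank $q$, let $q\leq k<n-q$, and set
\[
W(z)=-\frac1n\sum_{i=1}^{n-q-k}\log s_i(PG(z)P).
\]
Then $\mu_L-\frac1{2\pi}\Delta W$ is a positive measure of mass at most $(q+k)/n$. Moreover, $W$ is within distance $C_R$ of a constant in $L^2(B_R)$, where $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
Take an orthonormal basis adapted to $\ker P\oplus\mathrm{ran}\,P$. Let $A_0(z)$ be the first $q\times q$ block of $L-z$, and $\Sigma(z)$ its Schur complement. Outside a finite set of $z$, the inverse of $\Sigma$ is the restriction of $PGP$ to $\mathrm{ran}\,P$. Hence
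\[
\log|\det(L-z)|=u(z)+nW(z),\qquad u=\log\big\|\det(A_0)\wedge^k\Sigma\big\|,
\]
where $\wedge^k\Sigma$ is the matrix of $k\times k$ minors of $\Sigma$, of norm $s_1(\Sigma)\cdots s_k(\Sigma)$. The entries of $\det(A_0)\wedge^k\Sigma$ are minors of $L-z$ of size $q+k$ in our basis. They are polynomials in $z$ of degree at most $q+k$. So $u$ is subharmonic, not identically $-\infty$, and at most $(q+k)\log_+|z|+O(1)$.

By the Riesz representation for such functions, $\sigma=\frac1{2\pi}\Delta u$ has mass at most $q+k$, and $u(z)-\int\log\frac{|z-w|}{1+|w|}\,d\sigma(w)$ is constant. The same representation holds for $\log|\det(L-z)|$, with the measure $n\mu_L$. It remains to note that the kernel is bounded in $L^2(B_R)$ uniformly in $w$.
\end{proof}

\subsection{Convergence of the truncated potential}

Call a sequence of events $\cE_n$ \emph{likely} if $\dP(\cE_n)\to1$ and $\cE_n\cup\cG^c$ holds w.o.p. Note that $\dP(\cG^c)$ is at most the last term of \eqref{eq:rate}.

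Fix $\kappa\in(0,1/4)$, $R\geq1$ and $\veps\in(0,1)$. The functions $s_i(L-z)$ are $1$-Lipschitz in $z$, hence so is $s_z(x)$. By \eqref{eq:logint}, $U_\kappa$ is locally integrable, and $\log s_z$ is integrable on $(\kappa/2,1)$ for almost every $z$. So for all small enough $\gamma<\kappa/4$ there is a set $Z\subset B_R$ of regular points, with $B_R\setminus Z$ of area at most $\veps$, such that
\begin{equation}\label{eq:Z}
\int_{(\kappa-\gamma,\kappa+\gamma)\cup(1-2\gamma,1)}|\log s_z(x)|\,dx\leq\veps/4\qquad\text{for }z\in Z.
\end{equation}
Take $P$ from proposition \ref{prop:mod}, and $W$ from lemma \ref{le:schur} with $q=\lfloor\gamma n\rfloor$ and $k=\lfloor\kappa n\rfloor$.

Let $\theta\in(0,\gamma)$ and $j=\lfloor\theta n\rfloor$. From $s_{i+2q}(G)\leq s_i(PGP)\leq s_i(G)$ we get
\begin{equation}\label{eq:sandwich}
\frac1n\sum_{i=k+q+1}^{n-j}\log s_i(L-z)-E_\theta(z)\leq W(z)\leq\frac1n\sum_{i=k-q+1}^{n-2q}\log s_i(L-z),
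\end{equation}
where $E_\theta(z)=\frac1n\sum_{i\leq j}\log_+s_i(PG(z)P)$.

By theorem \ref{th:sv} on a finite net and the Lipschitz property, $x\mapsto s_{\lceil xn\rceil}(L-z)$ converges w.o.p.\ to $s_z$ in $L^1_{\rm loc}(0,1)$, uniformly on $B_R$. On $Z$, the value $s_z(\kappa/2)$ is bounded above, and \eqref{eq:Z} bounds $s_z(1-\theta/2)$ away from $0$. By monotonicity, the singular values in the two sums of \eqref{eq:sandwich} then lie w.o.p.\ in a fixed compact subset of $(0,\infty)$. With \eqref{eq:Z}, it follows that for each fixed $\theta$, w.o.p., both normalized sums are within $\veps/2$ of $U_\kappa(z)$ for all $z\in Z$.

We turn to $E_\theta$. Given $\veps'\in(0,1/2]$, use proposition \ref{prop:mod} with $\veps'$ in place of $\veps$ and $h=\lceil i/8\rceil$. With probability at least $1-2\veps'-o(1)$,
\[
E_\theta(z)\leq\frac Cn\sum_{i\leq\theta n}\log^2(16n/i),
\]
which is at most $\veps/4$ if $\theta$ is small. Hence $\dP(|W(z)-U_\kappa(z)|>\veps)\to0$ uniformly on $Z$. Next take $\veps'=1/2$ and use only the indices $i\geq8\log^2n$, for which the bounds hold w.o.p. If $s_n(L-z)\geq e^{-2n/N}$, the other indices contribute $O(\log^2n/N)$. Thus for every $\beta$, uniformly on $Z$,
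\[
\dP\big(|W(z)-U_\kappa(z)|>\veps,\ s_n(L-z)\geq e^{-2n/N}\big)=O(n^{-\beta}).
\]

By Fubini's theorem, Markov's inequality and proposition \ref{prop:least}, it is likely that $|W-U_\kappa|\leq\veps$ on $B_R$ outside a set of area $2\veps$. On this event the constant in lemma \ref{le:schur}, and hence $\|W\|_{L^2(B_R)}$, is bounded in terms of $R,\kappa,\rho$ alone. By the Cauchy--Schwarz inequality on the exceptional set, $\|W-U_\kappa\|_{L^1(B_R)}$ is then at most a deterministic quantity which tends to $0$ with $\veps$.

Since $\gamma$ can be taken arbitrarily small, lemma \ref{le:schur} gives the following. For all $\varphi\in C_c^\infty(\dC)$, $\kappa\in(0,1/4)$ and $\veps>0$, it is likely that
\begin{equation}\label{eq:approx}
\Big|\int\varphi\,d\mu_L-\frac1{2\pi}\int U_\kappa\Delta\varphi\Big|\leq\kappa\|\varphi\|_\infty+\veps .
\end{equation}

\subsection{The limit has mass one}

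By \eqref{eq:approx}, the deterministic numbers $\frac1{2\pi}\int U_\kappa\Delta\varphi$ are Cauchy as $\kappa\to0$. Their limit is also the limit in probability of $\int\varphi\,d\mu_L$. It therefore equals $\int\varphi\,d\mu_\rho$ for a positive measure $\mu_\rho$ of mass at most one, and
\begin{equation}\label{eq:approx2}
\Big|\int\varphi\,d\mu_\rho-\frac1{2\pi}\int U_\kappa\Delta\varphi\Big|\leq\kappa\|\varphi\|_\infty .
\end{equation}

Let $\omega$ be a smooth radial probability density carried by $\{1/2\leq|z|\leq1\}$, and let $\omega_R=R^{-2}\omega(\cdot/R)$. The function $\varphi=\log|\cdot|*(\omega_R-\omega)$ is smooth and compactly supported, with $0\leq\varphi\leq\log R$ and $\Delta\varphi=2\pi(\omega_R-\omega)$. Choose $t$ with $\nu_0([t,\infty))<\kappa$. Then $L$ is w.o.p.\ the sum of a matrix of rank at most $\kappa n$ and a matrix of norm at most $t$. So $s_z(x)\geq|z|-t$ for $x<1-\kappa$, and for $|z|>t$,
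\[
U_\kappa(z)\geq(1-2\kappa)\log(|z|-t)-\int\log_-d\nu_z .
\]
Now \eqref{eq:logint} and \eqref{eq:approx2} give $\mu_\rho(\dC)\log R\geq(1-3\kappa)\log R-O(1)$ as $R\to\infty$. Hence $\mu_\rho(\dC)=1$.

By \eqref{eq:approx} and \eqref{eq:approx2}, the event $|\int\varphi\,d\mu_L-\int\varphi\,d\mu_\rho|\leq\veps$ is likely for all $\varphi\in C_c^\infty$ and $\veps>0$. As $\mu_\rho$ is a probability measure, this extends to bounded continuous functions. \qed

\section{Moderately small singular values: Proof of proposition \ref{prop:mod}}\label{se:mod}

In this section and the next, $\delta>0$ is a small absolute constant. We write $\Theta(h)$ for $\exp(C\log^2(2n/h))$, where $C$ does not depend on $n,h,z$ and may change from line to line.

The following notions are used repeatedly. For a matrix $Y$ and $K>0$, let
\[
T_K(Y)=\{j:\ |v_j|>K\|Yv\|\text{ for some vector }v\}.
\]
These are the coordinates which cannot be recovered stably from $Yv$. The set grows when rows are deleted or columns are added. We say that $Y$ \emph{dominates} a row vector $x$ if $|xv|\leq\|Yv\|$ for all $v$. Lemma \ref{le:dom} shows that a few rows of any matrix dominate all the others, while a random row is rarely dominated by a matrix $Y$ for which $T_K(Y)$ is large.

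\subsection{An exceptional set}

The next lemma says that approximate solutions of $(L-z)v=0$ which are small outside any set of size $\delta n/2$ are small outside one fixed, much smaller set.

\begin{lemma}\label{le:spread}
Let $0<\gamma<\delta/6$ and $R\geq1$. Either let $A=L-z$ and let $H\subset[n]$ be deterministic with $|H|\geq n/3$, or let $A=L^\top-z$ and $H=[n]$. There are an event $\Omega_H$ of overwhelming probability and a set $S_H$ with $|S_H|\leq3\gamma n$, determined by the rows of $X$ in $H$ and not depending on $z$, such that on $\Omega_H$
\begin{equation}\label{eq:spread}
s_{m+h}(V_{S_H^c})\leq\Theta(h)\Big(s_{m+1}(V_{S^c})+\big\|(AV-\one b)_H\big\|\Big).
\end{equation}
This holds for all $z\in B_R$, all matrices $V$ with $n$ rows, all row vectors $b$, all $S\subset[n]$ with $|S|\leq\delta n/2$, and all $m\geq0$, $1\leq h\leq n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the event.} Let $Y^S$ be $A_{H\setminus S,S}$ with a column of ones appended, and $T(S)=S\cap T_K(Y^S)$. Only off-diagonal entries of $A$ are involved, and $T(S)$ increases with $S$. We claim that for a large constant $K$, w.o.p.,
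\begin{equation}\label{eq:Tsmall}
|T(S)|<\gamma n\quad\text{whenever}\quad|S|\leq\delta n.
\end{equation}
Suppose that $S$ violates this. By lemma \ref{le:dom}(a), there is a set $B$ of at most $2\delta n+2$ rows such that $Y^S_B$ dominates all rows of $Y^S$. Also $|S\cap T_K(Y^S_B)|\geq\gamma n$. Fix $S$ and $B$, and condition on $Y^S_B$. At least $n/4$ other rows remain, and they are independent. By lemma \ref{le:dom}(b) with $t=1$, each is dominated with probability at most $e^{1/2}(1+c\gamma\Lambda_n(1/K))^{-1/2}$. By \eqref{eq:Lambda} this is at most $1/2$ for $K$ large. If $\delta$ is small, there are at most $2^{n/8}$ pairs $(S,B)$, and the claim follows.

Let $S_*$ be the set of $i\in H$ such that the $i$-th row of $L$ has norm larger than $K$. These norms are independent and tight, so for $K$ large, $|S_*|\leq\gamma n$ w.o.p. Let $\Omega_H$ be the event that this and \eqref{eq:Tsmall} hold. In both cases of the lemma,
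\begin{equation}\label{eq:HS}
\|A_{H\setminus S,S^c}\|_{\rm HS}\leq(K+R)\sqrt n\qquad\text{if }S\supset S_*.
\end{equation}

\emph{Step 2: the set.} Off $\Omega_H$ put $S_H=\emptyset$. On $\Omega_H$, let $S_H$ maximize $2|T(S)|-|S|$ among the sets $S\supset S_*$ with $|S|\leq\delta n$. Comparison with $S_*$ gives $|S_H|\leq3\gamma n$. If $S\supset S_H$ and $|S|\leq\delta n$, then monotonicity and maximality give
\begin{equation}\label{eq:half}
|T(S)\setminus S_H|\leq|T(S)|-|T(S_H)|\leq\tfrac12|S\setminus S_H| .
\end{equation}

\emph{Step 3: iteration.} By homogeneity it suffices to show that the left side of \eqref{eq:spread} is at most $\Theta(h)$ when the bracket is at most $1$. Consider triples $(S,E,t)$, where $S\supset S_H$, $|S|\leq\delta n$, $t\geq1$, and $E$ is a subspace on which $V_{S^c}$ has norm at most $t$. We start from the union of $S_H$ and the given set, with $t=1$ and $E$ of codimension at most $m$.

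Take such a triple. For $j\in S\setminus T(S)$, duality gives a row vector $y_j$ with $\|y_j\|\leq K$, $y_jA_{H\setminus S,S}=e_j^\top$ and $y_j\one=0$. The matrix $Y$ with these rows satisfies $\|Y\|_{\rm HS}\leq K\sqrt n$ and
\[
V_{S\setminus T(S)}=Y\big[(AV-\one b)_{H\setminus S}-A_{H\setminus S,S^c}V_{S^c}\big].
\]
For any real $y>0$, a matrix of Hilbert--Schmidt norm $a$ has norm at most $a/\sqrt y$ on a subspace of codimension at most $y$. Apply this to $Y$ and to the matrix in \eqref{eq:HS}, with
\[
p=\lceil\log_2(4n/h)\rceil,\qquad y=h/(4p).
\]
We obtain a new triple $(S_H\cup T(S),E',Ctn/y)$, where $E'$ has codimension at most $2y$ in $E$.

After $p$ steps, \eqref{eq:half} gives $|S\setminus S_H|\leq h/4$. Intersect the last subspace with the kernel of $V_{S\setminus S_H}$. The result has codimension at most $m+h/2+h/4<m+h$, and on it $V_{S_H^c}$ has norm at most $(4Cpn/h)^p\leq\Theta(h)$.
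\end{proof}

\subsection{Columns of the resolvent}

Split $[n]$ into two sets $H_1,H_2$ of size at least $n/3$. Apply lemma \ref{le:spread}, with $\min(\gamma,\delta)/10$ in place of $\gamma$, to $(L,H_1)$, $(L,H_2)$ and $(L^\top,[n])$. Call the resulting events and sets $\Omega_a$ and $S_a$, $a=1,2,3$, and put $\Omega=\Omega_1\cap\Omega_2\cap\Omega_3$. Let $P_a$ be the orthogonal projection onto $\{v:v_{S_a}=0,\ \sum_jv_j=0\}$. Let $P$ be an orthogonal projection of corank $\lfloor\gamma n\rfloor$ whose range lies in these three subspaces.

Fix a regular $z\in B_R$, an integer $h$ and $\veps'>0$, and write $A=L-z$. For distinct $i_1,\dots,i_m\in H_2$, set
\[
\cV=\{v:(Av)_i=0\text{ for all }i\notin\{i_1,\dots,i_m\}\}.
\]
Let $\cE(i_1,\dots,i_m)$ be the event that $\Omega_1$ holds, $\dim\cV=m$, $P_1$ is injective on $\cV$, and
\begin{equation}\label{eq:far}
\lambda\,|(Av)_{i_m}|\leq\|P_1v\|\qquad\text{for all }v\in\cV.
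\end{equation}
This event does not involve the rows $i_1,\dots,i_{m-1}$.

\begin{lemma}\label{le:onerow}
There is a choice $\lambda=\Theta(h)$ such that, for $m\geq2h-1$, the conditional probability of $\cE(i_1,\dots,i_m)$ given the rows outside $\{i_1,\dots,i_m\}$ is at most $\veps'$.
\end{lemma}

\begin{proof}
The first three requirements are determined by the conditioning, and we assume that they hold. Let the columns of $V$ be a basis of $\cV$ such that $P_1V$ has orthonormal columns. Let $x_1,\dots,x_n$ be the rows of $V$, let $i=i_m$, and put $V'=V-\one x_i$. Since $A\one=-z\one$, the rows of $AV'-\one zx_i$ in $H_1$ vanish. Since $P_1V'=P_1V$, we have $s_m(V'_{S_1^c})\geq1$.

Let $S=\{j:\|x_j-x_i\|\geq t\}$. If $|S|\leq\delta n/2$, then \eqref{eq:spread} gives
\[
1\leq s_{2h-1}(V'_{S_1^c})\leq\Theta(h)\,s_h(V'_{S^c})\leq\Theta(h)\,t\sqrt{n/h}.
\]
This is false for a suitable $t$ of the form $1/\Theta(h)$. For that $t$ we thus have $|S|>\delta n/2$.

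Condition \eqref{eq:far} reads $\lambda\|\sum_jX_{ij}(x_j-x_i)-zx_i\|\leq1$. Take $\lambda=1/(st)$. By lemma \ref{le:ball}, its probability is at most $e^{1/2}(1+c\delta\Lambda_n(s)/2)^{-1/2}$. By \eqref{eq:Lambda}, this is at most $\veps'$ for a small constant $s$.
\end{proof}

Integrating over the rows $i_{2h-1},i_{2h},\dots,i_{3h-2}$ in this order gives
\begin{equation}\label{eq:chain}
\dP\Big(\bigcap_{m=2h-1}^{3h-2}\cE(i_1,\dots,i_m)\Big)\leq(\veps')^h .
\end{equation}

Put $g_i=P_1G(z)e_i$ for $i\in H_2$. Say that $H_2$ is \emph{bad} if $\Omega_1$ holds and, for every subspace of dimension at most $3h-3$, more than $\delta n/4$ of the $g_i$ are at distance at least $\lambda$ from it. In that case there are at least $(\delta n/4)^{3h-2}$ sequences $(i_1,\dots,i_{3h-2})$ in which each $g_{i_m}$ is at distance at least $\lambda$ from the span of the previous ones. For such a sequence all the events in \eqref{eq:chain} occur. Indeed, $\cV$ consists of the vectors $v=\sum_{l\leq m}c_lGe_{i_l}$, and these satisfy $(Av)_{i_m}=c_m$ and $P_1v=\sum_lc_lg_{i_l}$. By Markov's inequality, $H_2$ is bad with probability at most $(4/\delta)^{3h}(\veps')^h$. This is at most $\veps^h/2$ if $\veps'$ is small. The same holds with the indices $1$ and $2$ exchanged.

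Suppose that $\Omega$ holds and that neither half is bad. Since $P=PP_1=PP_2$, there is a set $S$ with $|S|\leq\delta n/2$ such that all columns of $PG$ outside $S$ are within $\lambda$ of one subspace of dimension at most $6h-6$. For $V=(PG)^\top$, this gives $s_{7h-6}(V_{S^c})\leq\lambda\sqrt{n/h}$. Also $A^\top V=P^\top$ has norm at most $1$. Lemma \ref{le:spread} for $L^\top$ yields
\[
s_{8h-7}(PGP)\leq s_{8h-7}(V_{S_3^c})\leq\Theta(h)\big(\lambda\sqrt{n/h}+1\big),
\]
where the first inequality holds because the rows of $P$ in $S_3$ vanish. The right side is again of the form $\Theta(h)$. \qed

\section{Smallest singular value: Proof of proposition \ref{prop:least}}\label{se:least}

Recall that $N=n^{1/100}$. The exponents below are not optimized.

\subsection{Scales and generic points}

Let $d(t)=n\dP(|\bx-\bx'|>t)$. Since $\Lambda_n(s)\leq d(1/n)+1/(ns^2)$, \eqref{eq:Lambda} gives $d(1/n)\to\infty$. Put $t_l=\exp(-n^{0.2}(\log n)^{2l})$. As $2\leq d(t_l)\leq n$, there is $0\leq l\leq\log_2\log_2n$ with $d(t_{l+1})\leq d(t_l)^2$. Set
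\[
\tau=t_l,\qquad\tau'=t_{l+1}=\tau^{\log^2n},\qquad d=d(\tau).
\]
Then $d\to\infty$ and $\exp(-n^{0.3})\leq\tau'\leq\tau\leq\exp(-n^{0.2})$. By Markov's inequality in $\bx'$, and since $\bx'\to0$ in probability, there is $a\in\dC$ with $|a|\leq1$ and $n\dP(|\bx-a|>\tau')\leq3d^2$.

The generator $L'$ of the weights $X_{ij}-a$ satisfies
\[
L'-(z+na)=(L-z)\Big(I+\frac az\one\one^\top\Big).
\]
So $s_n(L-z)\geq s_n(L'-z-na)/(1+n^2)$ for $|z|\geq1/n$. \emph{For the rest of the section we replace $\bx$ by $\bx-a$.} We use only that $d(1/n)\to\infty$ and
\begin{equation}\label{eq:scales}
n\dP(|\bx-\bx'|>\tau)=d\to\infty,\qquad n\dP(|\bx|>\tau')\leq3d^2 .
\end{equation}
It suffices to show that w.o.p., either the event $\cG'=\{\max|X_{ij}|\leq2e^N\}$ fails, or
\begin{equation}\label{eq:goal}
\{z\in B_{2n}:s_n(L-z)\leq e^{-n/N}\}\quad\text{has area at most }2n^{-2}.
\end{equation}

Let $\tL$ be $L$ with its off-diagonal entries of modulus at most $\tau'$ set to $0$ and its diagonal unchanged. On $\cG'$, the matrices $L-z$ and $\tL-z$ have norm at most $e^{2N}$ for $|z|\leq2n+1$. Put $\ell=\lceil\log^2n\rceil$ and $r=e^{-N^4}$. Call $z\in B_{2n}$ \emph{generic} if its distance is
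\begin{enumerate}[(G1)]
\item at least $e^{-N}$ from the eigenvalues of $L$;
\item at least $n^2r$ from the zeros of each minor of $L-\zeta$ of size at least $n-N^3$, unless this minor is the zero polynomial in $\zeta$;
\item at least $2r$ from the eigenvalues of each principal submatrix of $\tL$ of size at most $\ell$.
\end{enumerate}
Whatever $L$ is, the non-generic points have area at most $\pi ne^{-2N}+n^{O(N^3)}r^2\leq n^{-2}$.

\subsection{Combinations of near-eigenvectors are spread}

Let $\cN(j)=\{j\}\cup\{i:\tL_{ij}\neq0\}$. Link $j$ and $j'$ if $\cN(j)\cap\cN(j')\neq\emptyset$. Connectedness of a set, and its components, refer to these links. For $C\subset[n]$, put $T(C)=T_{n/\tau}(\tL_{C^c,C})$.

\begin{lemma}\label{le:expand}
With overwhelming probability, $|T(C)|\leq|C|/2$ for every connected set $C$ with $\ell\leq|C|\leq\delta n$. The same holds with $\tL^\top$ in place of $\tL$.
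\end{lemma}

\begin{proof}
Only off-diagonal entries are involved, so the two statements are equivalent. Let $C$ be a counterexample of size $u$. By lemma \ref{le:dom}(a), there is a set $B$ of at most $2u$ nonzero rows of $\tL_{C^c,C}$ such that $\tL_{B,C}$ dominates all its rows. Also $|T_{n/\tau}(\tL_{B,C})|>u/2$.

Fix $C$, $B$ and a set $C^+\supset C\cup B$ of size at most $4u$, and condition on the rows in $C^+$. By \eqref{eq:scales}, two independent truncated weights differ by at least $\tau/2$ with probability at least $d/n$. By lemma \ref{le:dom}(b) with $t=1/n$, each row outside $C^+$ is dominated with probability at most $e^{1/(2n^2)}(1+c\,du/(8n))^{-1/2}$. There are at least $n/2$ such rows. They are all dominated with probability at most $\exp(-c_1\min(n,du))$, for an absolute constant $c_1>0$.

For $u>n/d$, take $C^+=C\cup B$. If $\delta$ is small, there are at most $e^{c_1n/2}$ pairs $(C,B)$, and the union bound suffices.

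Let $u\leq n/d$. By adding at most $u-1$ indices to $C\cup B$, we get a set $C^+$ spanned by a tree whose edges carry a nonzero entry of $\tL$ in some direction. The presence of this tree is determined by the rows in $C^+$. By \eqref{eq:scales} and Cayley's formula, the expected number of choices of $C^+$, the tree, $C$ and $B$ is at most
\[
\sum_{w\leq4u}\binom nww^{w-2}\Big(\frac{6d^2}n\Big)^{w-1}3^w\leq n(100d^2)^{4u}.
\]
As $d\to\infty$, the total probability for these $u$ is at most $\sum_{u\geq\ell}ne^{-u}$.
\end{proof}

Let $\Omega'$ be the intersection of $\cG'$ with the two events of lemma \ref{le:expand}.

\begin{lemma}\label{le:krylov}
Assume $\Omega'$. Let $z$ be generic, and let $f(x)=\prod_{l=1}^k(x-z_l)$ with $1\leq k\leq N$ and $|z_l-z|\leq r$. If $|S|\leq\delta n$, no unit vector $u$ satisfies
\[
\|f(L)u\|\leq\exp(-n^{0.3})\qquad\text{and}\qquad\max_{0\leq p\leq2\ell}\|(L^pu)_{S^c}\|\leq\exp(-n^{0.3}).
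\]
The same holds for $L^\top$.
\end{lemma}

\begin{proof}
The proof does not use the row sums, so it applies equally to $L^\top$. Suppose that $u$ exists. Since $\|L-\tL\|\leq n\tau'$, the same inequalities hold for $\tL$ with the bound $\veps=\sqrt{\tau'}$.

Let $C$ be a component of $S$. The set $\bigcup_{j\in C}\cN(j)$ does not meet $S\setminus C$, and its rows vanish on $S\setminus C$. Hence, if $\|v_{S^c}\|\leq\veps$ and $\|(\tL v)_{S^c}\|\leq\veps$, then
\begin{equation}\label{eq:local}
\|\tL_{C^c,C}v_C\|\leq2e^{2N}\veps,\qquad\|(\tL v)_C-\tL_{C,C}v_C\|\leq e^{2N}\veps .
\end{equation}
The first bound gives $|v_j|\leq2e^{2N}\veps n/\tau$ for $j\in C\setminus T(C)$. Apply it to $v=\tL^pu$. We may then replace $S$ by $\bigcup_CT(C)$, at the price of replacing $\veps$ by $\veps/\tau^2$ and losing the largest value of $p$.

By lemma \ref{le:expand}, this operation at least halves every component of size $\ell$ or more. Perform it $\lceil\log_2n\rceil$ times. As $\tau'=\tau^{\log^2n}$, we reach a set $S$ whose components have size less than $\ell$ and for which
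\[
\|(\tL^pu)_{S^c}\|\leq\tau\qquad\text{for }0\leq p\leq\ell+1 .
\]

Write $x\approx y$ if $\|x-y\|\leq\tau e^{O(N^3)}$. For a component $C$ of this set, let $B_C=\tL_{C,C}$. By \eqref{eq:local} and induction, for $p\leq\ell$,
\[
(\tL^pu)_C\approx B_C^pu_C\qquad\text{and}\qquad\tL_{C^c,C}B_C^pu_C\approx0 .
\]
By the Cayley--Hamilton theorem, each $B_C^p$ with $p\leq N$ is a combination of the powers below $|C|$, with coefficients of total modulus at most $(1+\|B_C\|)^{\ell p}\leq e^{N^3}$. So the second relation holds for all $p\leq N$. By induction again, $\tL^pu\approx\bigoplus_CB_C^pu_C$ for all $p\leq N$, where the right side is extended by $0$ outside $S$. Therefore
\[
\bigoplus_Cf(B_C)u_C\approx f(\tL)u\approx0 .
\]
By (G3), $\|(B_C-z_l)^{-1}\|\leq\|B_C-z_l\|^{|C|-1}/|\det(B_C-z_l)|\leq(e^{2N}/r)^\ell$. Hence $\|f(B_C)^{-1}\|\leq e^{N^6}$, and $\|u\|\leq\tau e^{2N^6}<1$. This is a contradiction.
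\end{proof}

\subsection{Near-eigenvectors that can be computed without some rows}

Fix $z\in B_{2n}$ and set
\[
k=\lfloor N\rfloor,\qquad z_l=z+lr/k\quad(1\leq l\leq k),\qquad Z=\mathrm{diag}(z_1,\dots,z_k).
\]
Let $I,J\subset[n]$ be nonempty sets of equal size such that all the $(L-z_l)_{I^c,J^c}$ are invertible, and let $j_0=\min J$. Let $V^{I,J}$ be the $n\times k$ matrix whose $l$-th column is the solution of
\[
((L-z_l)v)_{I^c}=0,\qquad v_{j_0}=1,\qquad v_{J\setminus\{j_0\}}=0 .
\]
For $t\in\{1,\dots,n^3\}$, let $V^{I,J,t}$ be obtained by rounding all real and imaginary parts down to the grid $\exp(-n^{0.8})(\dZ+tn^{-3})$. These matrices are determined by the rows of $X$ outside $I$.

\begin{lemma}\label{le:recon}
Assume $\Omega'$, that $z$ is generic and that $s_n(L-z)\leq e^{-n/N}$. Then there are $J$, $t$ and an $n\times k$ matrix $V$, with rows $x_1,\dots,x_n$, such that:
\begin{enumerate}[(a)]
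\item $\|LV-VZ\|\leq\exp(-n^{0.7})$;
\item for every $S$ with $|S|\leq\delta n$, there is $I\subset S^c$ such that $V=V^{I,J,t}$;
\item for every subspace $F$ of $\dC^k$ with $\dim F\leq\sqrt N$, more than $\delta n$ of the $x_j$ are at distance at least $\exp(-n^{0.4})$ from $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a gap.} Let $\sigma_1\leq\sigma_2\leq\cdots$ be the singular values of $L-z$, and $m_0=\lfloor N^3\rfloor$. By (G1), $e^{-nN}\leq\prod_i\sigma_i\leq\sigma_{m_0}^{m_0}e^{2nN}$, so $\sigma_{m_0}\geq e^{-4n/N^2}$. As $\sigma_1\leq e^{-n/N}$, there is $1\leq m<m_0$ with $\sigma_m/\sigma_{m+1}\leq\exp(-n/(2N^4))$.

Let $\zeta$ vary in the disc $|\zeta-z|\leq r$. By (G2), the modulus of each minor of $L-\zeta$ of size at least $n-m-1$ stays within a factor $2$ of its value at $z$. Recall Jacobi's identity
\[
\det G(\zeta)_{J,I}=\pm\det(L-\zeta)_{I^c,J^c}/\det(L-\zeta).
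\]
It shows that the moduli of the minors of $G(\zeta)$ of size $j\leq m+1$ stay within a factor $4$. So $\|\wedge^jG(\zeta)\|$ stays within a factor $4n^{m+1}\leq e^{N^4}$. Since $\sigma_m/\sigma_{m+1}=\|\wedge^{m+1}G\|\,\|\wedge^{m-1}G\|/\|\wedge^mG\|^2$, on the whole disc
\[
\sigma_m(\zeta)/\sigma_{m+1}(\zeta)\leq\eta:=\exp(-n^{0.9}),\qquad\sigma_m(\zeta)\leq e^{2N}\eta .
\]
Thus $\Gamma(\zeta)=\wedge^mG(\zeta)/\|\wedge^mG(\zeta)\|$ has norm $1$ and second singular value at most $\eta$.

\emph{Step 2: many admissible sets of rows.} Let the columns of the $n\times m$ matrices $Q$ and $W$ be right and left singular vectors of $L-z$ for $\sigma_1,\dots,\sigma_m$. Then
\[
\big|\Gamma(z)_{J,I}-\det Q_J\,\overline{\det W_I}\big|\leq\eta\qquad\text{for }|I|=|J|=m .
\]
By the Cauchy--Binet formula, we can fix $J$ with $|\det Q_J|\geq n^{-m/2}$. Call $I$ \emph{admissible} if $|\Gamma(\zeta)_{J,I}|\geq\exp(-n^{0.4})$ on the whole disc.

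Let $|S|\leq\delta n$. A unit vector $w$ in the range of $W$ satisfies $\|(L^\top-z)\bar w\|\leq e^{2N}\eta$. So $(L^\top)^p\bar w$ is within $\sqrt\eta$ of $z^p\bar w$ for $p\leq2\ell$. Lemma \ref{le:krylov} for $L^\top$ and $f(x)=x-z$ gives $\|w_{S^c}\|\geq\exp(-2n^{0.3})$. By Cauchy--Binet again, some $I\subset S^c$ has $|\det W_I|\geq n^{-m/2}\exp(-2mn^{0.3})$. By step 1, this $I$ is admissible.

\emph{Step 3: proof of (a) and (b).} Let $I$ be admissible, and take $G,\Gamma,\sigma_m$ at $\zeta=z_l$. The $l$-th column of $V^{I,J}$ is $v^I=G_{[n],I}(G_{J,I})^{-1}e_{j_0}$. Hence
\[
\|(L-z_l)v^I\|\leq\|(G_{J,I})^{-1}\|\leq\frac{\|\wedge^{m-1}G\|}{|\det G_{J,I}|}=\frac{\sigma_m}{|\Gamma_{J,I}|}\leq\sqrt\eta .
\]
For $j\notin J$, Cramer's rule gives $v^I_j=\pm\Gamma_{J',I}/\Gamma_{J,I}$, where $J'=(J\setminus\{j_0\})\cup\{j\}$ and the sign does not depend on $I$. The $2\times2$ minors of $\Gamma$ have modulus at most $\eta$. So for two admissible sets $I$ and $I_0$,
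\[
|v^I_j-v^{I_0}_j|\leq\eta/|\Gamma_{J,I}\Gamma_{J,I_0}|\leq\sqrt\eta .
\]
Fix an admissible $I_0$. Each of the $2nk<n^3$ real coordinates of $V^{I_0,J}$ is within $\sqrt\eta$ of at most one of the $n^3$ grids. Choose $t$ so that its grid is further than $\sqrt\eta$ from all of them. Then $V:=V^{I_0,J,t}$ equals $V^{I,J,t}$ for every admissible $I$. This proves (a) and (b). The columns of $V$ have norm at least $1/2$.

\emph{Step 4: proof of (c).} Suppose that $\dist(x_j,F)<\exp(-n^{0.4})$ for all $j\notin S$, where $|S|\leq\delta n$. Since $(2\ell+1)\sqrt N<k$, there is a unit column vector $b$ with $xZ^pb=0$ for all $x\in F$ and $0\leq p\leq2\ell$. Put $u=Vb$. By (a), every monic polynomial $g$ of degree at most $k$ with roots in $B_{2n+1}$ satisfies
\[
\|g(L)u-Vg(Z)b\|\leq\exp(-n^{0.6}).
\]
For $g=f=\prod_l(x-z_l)$, this gives $\|f(L)u\|\leq\exp(-n^{0.6})$. For $g=x^p$ with $p\leq2\ell$, it gives $\|(L^pu)_{S^c}\|\leq\exp(-n^{0.4}/2)$. Finally choose $l$ with $|b_l|\geq k^{-1/2}$, and take $g=f/(x-z_l)$. Then $\|Vg(Z)b\|\geq\frac12k^{-1/2}(r/k)^k$ and $\|g(L)\|\leq e^{2Nk}$, so $\|u\|\geq e^{-N^6}$. The vector $u/\|u\|$ contradicts lemma \ref{le:krylov}.
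\end{proof}

\subsection{Marked entries}

We extract a Bernoulli component from the weights, as in \cite{AGKW}. Fix an even integer $h\geq2$, and let $p=d_0/n$, where the constant $d_0$ is chosen below.

Since $d(1/n)\to\infty$, either the real or the imaginary parts of $\bx$ and $\bx'$ differ by more than $1/(2n)$ with probability larger than $4p$. For that part of $\bx$, the quantiles of orders $p$ and $1-p$ differ by more than $1/(2n)$. One of them, say the upper one, is at distance more than $1/(4n)$ from the median. Write the law of $\bx$ as $(1-p)\mathcal L_0+p\mathcal L_1$, where $\mathcal L_1$ comes from the top $p$ of the mass of this part, splitting an atom if needed. Let $\bx^0,\bx^1$ be independent with laws $\mathcal L_0,\mathcal L_1$, and $\xi=\bx^1-\bx^0$. Then $\dP(|\xi|\geq1/(4n))\geq1/2$. We may therefore assume that
\[
X_{ij}=X^0_{ij}+\chi_{ij}\xi_{ij},
\]
where the pairs $(X^0_{ij},\xi_{ij})$ are copies of $(\bx^0,\xi)$, the $\chi_{ij}$ are Bernoulli of parameter $p$, and all of these are independent.

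Call $(i,j)$ \emph{marked} if $\chi_{ij}=1$ and $|\xi_{ij}|\geq1/(4n)$. Say that the row $i$ is \emph{poor} for $U\subset[n]$ if fewer than $h$ pairs $(i,j)$ with $j\in U$ are marked. If $|U|\geq\delta n$ and $d_0$ is large in terms of $h$, this has probability at most $e^{-3/\delta}$. Let $\Omega''$ be the event that for every $U$ with $|U|\geq\delta n$, at most $\delta n$ rows are poor. By the union bound, $\Omega''$ fails with probability at most $4^ne^{-3n}\leq e^{-n}$.

\subsection{End of the proof}

Apply lemma \ref{le:forster}, with $q=\sqrt N$ and $\zeta=\exp(-n^{0.4})$, to the rows $x_j$ of each $n\times k$ matrix $V$ with entries on one of our grids. Fix once and for all a resulting matrix $Y$. Then $y_j=x_jY^{1/2}$ and $U=\{j:\|y_j\|\geq1\}$ are functions of $V$. Say that the row $i$ \emph{fits} $V$ if it is not poor for $U$ and
\begin{equation}\label{eq:fit}
\Big\|\sum_jX_{ij}(y_j-y_i)-x_iZY^{1/2}\Big\|\leq\frac1{16n}.
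\end{equation}

\begin{lemma}\label{le:fit}
A given row fits a deterministic $V$ with probability at most $CN^{-h/4}$, where $C$ depends only on $h$.
\end{lemma}

\begin{proof}
Condition on the $X^0_{ij}$ and $\xi_{ij}$. Put $b_j=4n\xi_{ij}y_j$ and $U'=\{j\in U:|\xi_{ij}|\geq1/(4n)\}$, so that $\|b_j\|\geq1$ on $U'$. Let $\mathcal J=\{j:\chi_{ij}=1\}$. If the row fits, then $|\mathcal J\cap U'|\geq h$, and $w+\sum_{j\in\mathcal J}b_j$ is within $1/4$ of the line $\dC y_i$, for a vector $w$ fixed by the conditioning.

Write each such outcome of $\mathcal J$ as a disjoint union $J_0\cup J_1$, with $J_1\subset U'$ and $|J_1|=h$. Its probability is $(p/(1-p))^h\,\dP(\mathcal J=J_0)$. Given $J_0$, apply lemma \ref{le:count} with $E$ spanned by $y_i$ and $w+\sum_{j\in J_0}b_j$. It leaves at most $C_hn^hN^{-h/4}$ choices of $J_1$. Summing over $J_0$ gives the bound $C_h(2d_0)^hN^{-h/4}$.
\end{proof}

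Let $\cE_z$ be the event that $\Omega'\cap\Omega''$ holds, $z$ is generic and $s_n(L-z)\leq e^{-n/N}$. On $\cE_z$, take $J,t,V$ from lemma \ref{le:recon}. By part (c) and lemma \ref{le:forster}, $|U|>\delta n$. Hence at most $\delta n$ rows are poor for $U$. By part (b), $V=V^{I,J,t}$ for a set $I$ containing no poor row. The vector in \eqref{eq:fit} is the $i$-th row of $(LV-VZ)Y^{1/2}$, so part (a) shows that \eqref{eq:fit} holds for every $i$. Consequently \emph{all the rows in $I$ fit $V^{I,J,t}$}.

For fixed $I,J,t$, the matrix $V^{I,J,t}$ is determined by the rows outside $I$, and the rows in $I$ are independent of it and of each other. Lemma \ref{le:fit} and the union bound give, for $h$ large,
\[
\dP(\cE_z)\leq\sum_{m\geq1}n^{2m+3}\big(Cn^{-h/400}\big)^m=O(n^{5-h/400}),
\]
uniformly in $z\in B_{2n}$. By Fubini's theorem and Markov's inequality, the set of $z$ for which $\cE_z$ occurs has area at most $n^{-2}$, except with probability $O(n^{9-h/400})$. The non-generic points also have area at most $n^{-2}$. Since $h$ is arbitrary, this proves \eqref{eq:goal} and proposition \ref{prop:least}. \qed

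\appendix

\section{Small ball probabilities and linear algebra}

The first lemma is a vector form of Esseen's inequality \cite{E}, proved by the same Fourier method. A prime denotes an independent copy, and $c>0$ is an absolute constant.

\begin{lemma}\label{le:ball}
Let $\xi_j$ be finitely many independent complex random variables, and let $u_j,w\in\dC^k$. Put $\Lambda=\sum_j\dE[1\wedge|\xi_j-\xi_j'|^2\|u_j\|^2]$. For all $t>0$,
\[
\dP\Big(\Big\|\sum_j\xi_ju_j-w\Big\|\leq t\Big)\leq e^{t^2/2}(1+c\Lambda)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. Let $g$ be a standard Gaussian vector of $\dR^{2k}=\dC^k$, and let $\mathfrak m$ be the sum of the laws of the vectors $(\xi_j-\xi_j')u_j$. Use $e^{-\|y\|^2/2}=\dE e^{i\langle g,y\rangle}$, independence, and $|a|\leq e^{-(1-|a|^2)/2}$. This gives
\[
\dE e^{-\|\sum\xi_ju_j-w\|^2/2}\leq\dE\exp\Big(-\frac12\int(1-\cos\langle g,y\rangle)\,d\mathfrak m(y)\Big)\leq\sup_{y\neq0}\dE e^{-\Lambda W_y/2},
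\]
where $W_y=(1-\cos\langle g,y\rangle)/(1\wedge\|y\|^2)$. The last step is Jensen's inequality for the probability measure $\Lambda^{-1}(1\wedge\|y\|^2)\,d\mathfrak m(y)$.

Modulo $2\pi$, the variable $\langle g,y\rangle$ has density at most $C/(1\wedge\|y\|)$. Hence $\dP(W_y\leq s)\leq C'\sqrt s$ for all $y\neq0$ and $s>0$. The supremum is thus at most $\int_0^1e^{-as^2}ds$, with $a=\Lambda/(2C'^2)$. This integral is at most $\int_0^1(1+2as^2/3)^{-3/2}ds=(1+2a/3)^{-1/2}$. Markov's inequality concludes the proof.
\end{proof}

Part (a) of the next lemma is the standard maximal volume selection. The set $T_K$ and domination are defined at the start of section \ref{se:mod}.

\begin{lemma}\label{le:dom}
Let $Y$ be a deterministic matrix with $u$ columns.
\begin{enumerate}[(a)]
\item There is a set $B$ of at most $2u$ nonzero rows such that $Y_B$ dominates every row of $Y$.
\item If $\xi$ is a row vector with independent entries, then for all $K,t>0$,
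\[
\dP(Y\text{ dominates }\xi)\leq e^{t^2/2}\Big(1+c\sum_{j\in T_K(Y)}\dE\big[1\wedge t^2K^2|\xi_j-\xi_j'|^2\big]\Big)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that there are more than $2u$ nonzero rows $r_i$. Work on $(\ker Y)^\perp$, and choose a set $B$ of $2u$ of them maximizing $\det\sum_{b\in B}r_b^*r_b$. The maximum is positive. For a nonzero row $i\notin B$, let $Q=\sum_{b\in B\cup\{i\}}r_b^*r_b$. Removing the row $b$ multiplies $\det Q$ by $1-r_bQ^{-1}r_b^*$. So $r_iQ^{-1}r_i^*$ is the smallest of $2u+1$ numbers whose sum is at most $u$, and it is at most $1/2$. Therefore $|r_iv|^2\leq\frac12(|r_iv|^2+\|Y_Bv\|^2)$ for all $v$.

(b) Let $Q=Y^*Y+\veps I$. For small $\veps>0$ and $j\in T_K(Y)$, we have $(Q^{-1})_{jj}=\sup_v|v_j|^2/v^*Qv>K^2$. If $Y$ dominates $\xi$, then $\|\xi Q^{-1/2}\|\leq1$. Apply lemma \ref{le:ball} to the rows of $tQ^{-1/2}$.
\end{proof}

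The next lemma is a regularized form of Forster's radial isotropic position \cite{F}.

\begin{lemma}\label{le:forster}
Let $x_1,\dots,x_n\in\dC^k$ be row vectors, $q\geq1$ and $\zeta>0$. There is a positive definite matrix $Y$ with $\|Y\|\leq\zeta^{-2}$ such that $y_j=x_jY^{1/2}$ and $U=\{j:\|y_j\|\geq1\}$ satisfy
\begin{equation}\label{eq:frame}
\sum_{j\in U}\frac{|\langle y_j,e\rangle|^2}{\|y_j\|^2}\leq\frac{2n}q\qquad\text{for every unit vector }e.
\end{equation}
Moreover, $U$ contains $\{j:\dist(x_j,F)\geq\zeta\}$ for some subspace $F$ with $\dim F\leq q$.
\end{lemma}

\begin{proof}
Let $Y$ minimize $\sum_j\log(1+x_jYx_j^*)-\frac nq\log\det Y$ among the positive definite matrices of norm at most $\zeta^{-2}$. The minimum is attained, since the function blows up as $Y$ becomes singular. For a unit column vector $e$, compare $Y$ with $Y^{1/2}(I-see^*)Y^{1/2}$ as $s\downarrow0$. This gives
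\[
\sum_j\frac{|y_je|^2}{1+\|y_j\|^2}\leq\frac nq,
\]
which implies \eqref{eq:frame}. If $e$ is an eigenvector of $Y$ with eigenvalue below $\zeta^{-2}$, then both signs of $s$ are allowed and equality holds. Summing over an orthonormal family of such eigenvectors shows that it has at most $q$ elements. Let $F$ be the span of their adjoints. Then $\|y_j\|\geq\dist(x_j,F)/\zeta$.
\end{proof}

\begin{lemma}\label{le:count}
Let $h$ be even, and let $(b_j)_{j\in U}$, $U\subset[n]$, be vectors of norm at least $1$ which satisfy \eqref{eq:frame} in place of the $y_j$. Let $E$ be a subspace of dimension at most $2$. The number of sets $J\subset U$ of size $h$ with $\dist(\sum_{j\in J}b_j,E)\leq1/4$ is at most $C_hn^hq^{-h/2}$.
\end{lemma}

\begin{proof}
Put $\hat b_j=b_j/\|b_j\|$ and $\veps=1/(4h)$. Say that $j$ is \emph{close} to a subspace if the projection of $\hat b_j$ on it has norm larger than $\veps$. By \eqref{eq:frame}, at most $2(h+2)n/(q\veps^2)$ indices are close to a given subspace of dimension at most $h+2$.

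List $J$ as $j_1,\dots,j_h$ by decreasing norm of $b_j$. We claim that each $j_a$ is close to
\[
E_a=E+\mathrm{span}(b_{j_1},\dots,b_{j_{a-1}})\qquad\text{or to}\qquad E_a'=\mathrm{span}(b_{j_{a+1}},\dots,b_{j_h}).
\]
Otherwise, let $v$ be the projection of $\hat b_{j_a}$ on $E_a^\perp$. Then $\langle\hat b_{j_a},v\rangle\geq1-\veps$ and $|\langle\hat b_{j_s},v\rangle|\leq2\veps$ for $s>a$. So
\[
\dist\Big(\sum_{j\in J}b_j,E\Big)\geq\Big|\Big\langle\sum_{s\geq a}b_{j_s},v\Big\rangle\Big|\geq(1-2h\veps)\|b_{j_a}\|\geq\frac12,
\]
which is a contradiction.

One of the two alternatives therefore holds for at least $h/2$ positions $a$. Fix the alternative and $h/2$ such positions. Choose the indices from first to last in the first case, and from last to first in the second. There are $O_h(n/q)$ choices at each of these positions, and at most $n$ at the others.
\end{proof}

\end{document}
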